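\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\term}[1]{\textbf{\emph{#1}}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\one}{\mathbf 1}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
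\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Invariant subvarieties of sparse polynomial vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether a vector field with prescribed monomials and very general
coefficients can have invariant algebraic subvarieties other than its zeros.
For dense vector fields of degree at least two, it cannot, by Jouanolou's
theorem and its generalizations. We extend this theorem to vector fields on
$(\CC^*)^n$ with an arbitrary full-dimensional support, in all dimensions and
codimensions. The proof rests on a linear condition on the vertices of the
Newton polytope, which only requires the constant terms to be generic.
As applications, we show that a very general self-limiting Lotka--Volterra
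system with any number $n\geq2$ of species is strongly minimal exactly when its
interaction graph is strongly connected, and that a fixed $(2n+1)$-dimensional
space of quadratic perturbations suffices to make any polynomial vector field
on $\CC^n$ strongly minimal.
\end{abstract}

\maketitle

\section{Introduction}

Invariant algebraic varieties play a basic role in the study of polynomial
differential equations, for instance in Darboux's theory of integration
\cite{Jou79}, in the construction of nonholonomic $\mathcal D$-modules
\cite{Cou07}, and in the model theory of differential fields \cite{Jao23}.
They are hard to rule out for a given equation, since all degrees must be
considered at once. For dense generic equations, the situation is well
understood. Jouanolou \cite{Jou79} proved that a very general foliation of
degree at least two of the projective plane has no invariant curve. This was
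extended to all projective spaces \cite{Soa93,LS96}, to sufficiently positive
foliations of projective manifolds \cite{CP06}, and to polynomial vector fields
on affine space \cite{Cou07}. Jaoui \cite{Jao23} used these results to show
that very general dense systems are \emph{strongly minimal}, which roughly
means that they cannot be reduced to systems of lower order.

This paper treats the same question for \emph{sparse} systems. Given finite
sets $A_1,\dots,A_n\subseteq\ZZ^n$, we consider
\begin{equation}\label{eq:system}
\dot x_i=x_if_i(x),\qquad f_i=\sum_{a\in A_i}c_{i,a}x^a,\qquad i\in[n],
\end{equation}
on the torus $T=(\CC^*)^n$. Every polynomial or Laurent polynomial system can
be written in this form. We call an invariant subvariety \term{nontrivial} if
it is irreducible and its dimension is neither $0$ nor $n$. The problem is to
decide whether \eqref{eq:system} has a nontrivial invariant subvariety when the
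coefficients are very general. If it has none, then every nonconstant
trajectory is Zariski dense.

\begin{example}\label{ex:cycle}
Our running example is the cyclic Lotka--Volterra system
\[
\dot x_1=x_1(\lambda_1+x_2),\qquad
\dot x_2=x_2(\lambda_2+x_3),\qquad
\dot x_3=x_3(\lambda_3+x_1).
\]
If $\lambda_1=\lambda_2=\lambda_3$, the line $x_1=x_2=x_3$ is invariant. We
will see that $T$ contains no invariant curve or surface if
$\lambda_1,\lambda_2,\lambda_3$ are algebraically independent.
\end{example}

The dense theorems give no information here, because a sparse family can lie
entirely in their exceptional set. This happens whenever the $f_i$ are
polynomials, as the coordinate hyperplanes are then invariant. These are the
Kolmogorov systems of population dynamics \cite{HS98}. Previous work on
\eqref{eq:system} has mostly concerned first integrals, hypersurfaces, or the
plane. It includes the generic absence of first integrals for dense homogeneous
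Kolmogorov systems \cite{MNS95}, the Liouvillian integrability of
Lotka--Volterra foliations of the projective plane \cite{MO01}, and invariant
branches of Newton nondegenerate foliations of toric surfaces \cite{Mol19}.
Strong minimality has recently been proved for the classical two-species
Lotka--Volterra system and a planar variant \cite{DN25,DEJ25}. To our
knowledge, the problem was open for general supports, and even for
Lotka--Volterra systems with $n\geq3$ species.

Our approach has three steps. We write a vector field as
$X=\sum_ax^av_a$ with $v_a\in\CC^n$, and consider families in which the
constant term, the vector of \emph{growth rates}, varies freely. First, if the
general member has a $k$-dimensional invariant subvariety, then an incidence
count shows that having a trajectory closure of dimension at most $k$ through a
\emph{fixed} point is a condition of codimension at most $n-k$. Secondly, we
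intersect this locus with the $n$-dimensional space of constant fields, whose
trajectory closures are cosets of subtori. This singles out a $k$-dimensional
subtorus. Finally, we turn on one monomial at a time and solve the resulting
system explicitly. Since the base point is fixed, the subvariety cannot escape
to the boundary of $T$, and no compactification or index theorem is needed.

\begin{theoremA}[Theorems \ref{thm:obstruction}, \ref{thm:equal},
\ref{thm:graph} and \ref{thm:minimal}]
Let $n\geq2$.
\begin{enumerate}
\item[(i)] \emph{(Obstruction)} Let $\cF$ be a finite-dimensional affine space
of vector fields with free growth rates, and let $0<k<n$. Either the very
general member of $\cF$ has no irreducible invariant subvariety of dimension
$k$, or there is a $k$-dimensional subspace $\fh\subseteq\CC^n$, defined over
$\QQ$, such that
\[
a\perp\fh\qquad\text{or}\qquad v\in\fh+\pair av\,\QQ^n
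\]
for every vertex term $x^av$ of every element of $\spn(\cF)$.
\item[(ii)] \emph{(Equal supports)} Suppose that $A_1=\dots=A_n=A$ and
$\#A\geq2$. The very general system \eqref{eq:system} has no nontrivial
invariant subvariety if and only if $A$ is not contained in an affine
hyperplane.
\item[(iii)] \emph{(Interaction graphs)} Suppose that each $A_i$ contains $0$,
$e_i$, and $e_j$ for every variable $x_j$ that occurs in $f_i$. The very
general system \eqref{eq:system} has no nontrivial invariant subvariety if and
only if its interaction graph is strongly connected.
\item[(iv)] \emph{(Strong minimality)} In both \emph{(ii)} and \emph{(iii)},
the stated conditions are also equivalent to strong minimality of the very
general system.
\end{enumerate}
\end{theoremA}

The terminology is set up in Section \ref{sec:fields}, and part (i) is proved
in Sections \ref{sec:closures} and \ref{sec:obstruction}. Parts (ii)--(iv) are
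the subject of Section \ref{sec:supports}. Part (ii) is Jouanolou's theorem for
arbitrary Newton polytopes, with no smoothness or positivity assumption, and
part (iii) covers self-limiting Lotka--Volterra systems on all graphs. For
arbitrary tuples $(A_1,\dots,A_n)$, we do not obtain a complete classification;
see Remark \ref{rem:limits}.

In Section \ref{sec:applications}, we use that part (i) needs very few generic
parameters. We treat Lotka--Volterra systems with a fixed interaction matrix in
Section \ref{subsec:LV} and open reaction networks in Section
\ref{subsec:networks}. In Section \ref{subsec:dense}, we return to the dense
theorems. We show that their conclusions hold after adding a very general
element of a fixed $(2n+1)$-dimensional space to an \emph{arbitrary} polynomial
vector field on $\CC^n$.

\subsection*{Notation and conventions}
All varieties are complex, and $n\geq2$ unless stated otherwise. We write
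$[n]=\{1,\dots,n\}$, $e_1,\dots,e_n$ for the standard basis, $\circ$ for the
multiplication of $T$, and $\one$ for its identity. The pairing
$\pair av=\sum_ia_iv_i$ is bilinear, and $\perp$ refers to this pairing.
A subspace of $\CC^n$ is \emph{rational} if it is spanned by rational vectors.
A property holds for \emph{very general} points if it holds outside a countable
union of proper Zariski closed subsets. We write $\dim_yY$ for the largest
dimension of an irreducible component of $Y$ through $y$.

\section{Sparse vector fields}\label{sec:fields}

A \term{vector field} on $T$ is a finite sum $X=\sum_{a\in\ZZ^n}x^av_a$ with
$v_a\in\CC^n$. It stands for the system \eqref{eq:system} with
$c_{i,a}=(v_a)_i$, and acts on $\CC[x^\pm]$ as the derivation
\[
X(x^m)=\sum_a\pair m{v_a}\,x^{m+a}.
\]
Its \term{support} is $\supp(X)=\{a:v_a\neq0\}$. We call $x^av_a$ a
\term{vertex term} of $X$ if $a$ is a vertex of the convex hull of
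$\supp(X)\setminus\{0\}$. The fields with support in $\{0\}$ are the
\term{constant fields}, and form a space $\ft=\CC^n$.

A closed subvariety $Y\subseteq T$ is \term{invariant} if $X$ maps the ideal of
$Y$ into itself. Equivalently, $Y$ contains the local analytic trajectory
through each of its points. Multiplying $X$ by a monomial does not change its
invariant subvarieties. The same definition of invariance applies to polynomial
vector fields on $\CC^n$.

\begin{definition}\label{def:admissible}
A \term{family with free growth rates} is a finite-dimensional affine space
$\cF$ of vector fields on $T$ such that $\cF+\ft=\cF$. A rational subspace
$\fh\subseteq\CC^n$ is \term{admissible} for $\cF$ if
\begin{equation}\label{eq:admissible}
a\perp\fh\qquad\text{or}\qquad v\in\fh+\pair av\,\QQ^n
\end{equation}
for every vertex term $x^av$ of every element of $\spn(\cF)$.
\end{definition}

The subspaces $0$ and $\CC^n$ are always admissible. The following criterion
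often excludes all others.

\begin{lemma}\label{lem:graph}
Let $\cF$ be a family with free growth rates, and let $G$ be a strongly
connected digraph on $[n]$ without loops. Suppose that for each edge $j\to i$,
some element of $\spn(\cF)$ has a vertex term $c\,x_je_i$ with $c\in\CC^*$.
Then $0$ and $\CC^n$ are the only admissible subspaces.
\end{lemma}

\begin{proof}
Let $\fh\neq0$ be admissible, and choose $j$ with $e_j\not\perp\fh$. For each
edge $j\to i$, we have $\pair{e_j}{e_i}=0$, so \eqref{eq:admissible} gives
$e_i\in\fh$. In particular $e_i\not\perp\fh$, and we can repeat the argument at
$i$. Every vertex is the endpoint of a path of positive length from $j$, and
hence $\fh=\CC^n$.
\end{proof}

\begin{example}\label{ex:cycle2}
The family in Example \ref{ex:cycle} is $V+\ft$ with
$V=x_2e_1+x_3e_2+x_1e_3$. All three terms of $V$ are vertex terms, so Lemma
\ref{lem:graph} applies to the cycle $1\to3\to2\to1$.
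\end{example}

A zero of a vector field is \term{nonresonant} if the $n$ eigenvalues of the
Jacobian matrix at this zero are linearly independent over $\QQ$. We record the
standard fact that such zeros persist.

\begin{lemma}\label{lem:persist}
Let $n\geq1$, and let $\cF$ be a finite-dimensional affine space of vector
fields on $T$ or on $\CC^n$. If some member of $\cF$ has a nonresonant zero,
then so does the very general member.
\end{lemma}

\begin{proof}
Let $p_0$ be a nonresonant zero of $X_0\in\cF$. As the Jacobian is invertible,
the variety $\{(X,p):X(p)=0\}$ is \'etale over $\cF$ at $(X_0,p_0)$. Its
irreducible component $Z$ through this point thus has dimension $\dim\cF$ and
dominates $\cF$. Let $\mu_1,\dots,\mu_n$ be the eigenvalues of the Jacobian.
For each nonzero $m\in\ZZ^n$, the function
$\prod_{\sigma\in S_n}\sum_im_i\mu_{\sigma(i)}$ is regular on $Z$ and nonzero at
$(X_0,p_0)$. Hence its zero set does not dominate $\cF$. A very general $X$ lies
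in the image of $Z$ and outside the images of these countably many zero sets.
\end{proof}

\section{Trajectory closures and cosets}\label{sec:closures}

For a vector field $X$ and $p\in T$, we let $Z(X,p)\subseteq T$ be the Zariski
closure of the germ of the trajectory through $p$. Its ideal is the kernel of
the Taylor expansion map $\CC[x^\pm]\to\CC[[t]]$ along the trajectory, so
$Z(X,p)$ is irreducible and invariant. We abbreviate $Z(X)=Z(X,\one)$. Any base
point can be moved to $\one$, since
\begin{equation}\label{eq:translate}
Z(X,p)=p\circ Z(X^p),\qquad\text{where}\quad X^p=\sum_ap^ax^av_a.
\end{equation}

For a subvariety $Y\subseteq T$, let $h_Y(e)$ be the dimension of the space of
restrictions to $Y$ of polynomials of degree at most $e$. For large $e$, this
is a polynomial in $e$ of degree $\dim Y$. Therefore $\dim Y\leq k$ if and only
if there is an integer $d\geq1$ with
\begin{equation}\label{eq:hilbert}
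h_Y(e)\leq d\,(e+1)^k\qquad\text{for all }e\geq0.
\end{equation}
The next lemma uses rank conditions of the same kind as those that define
extactic ideals \cite{Per01}.

\begin{lemma}\label{lem:closed}
Let $\cW$ be a finite-dimensional vector space of vector fields, and let
$k\geq0$ and $d\geq1$. The set $\cC_{k,d}$ of all $X\in\cW$ for which $Y=Z(X)$
satisfies \eqref{eq:hilbert} is a Zariski closed cone.
\end{lemma}

\begin{proof}
A polynomial $P$ vanishes on $Z(X)$ if and only if $(X^jP)(\one)=0$ for all
$j\geq0$, where $X^j$ is the $j$th iterate of the derivation. Hence
$h_{Z(X)}(e)$ is the rank of the matrix with entries $(X^jx^m)(\one)$, where
$j\geq0$ and $x^m$ runs through the monomials of degree at most $e$. The entries
of the $j$th row are homogeneous polynomials of degree $j$ on $\cW$. So
$\cC_{k,d}$ is defined by the vanishing of a set of minors, all of which are
homogeneous.
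\end{proof}

We now describe $Z(X)$ for the two simplest kinds of fields.

\begin{lemma}\label{lem:constant}
For $\lambda\in\ft$, the variety $Z(\lambda)$ is the subtorus whose Lie algebra
is the smallest rational subspace containing $\lambda$. Consequently, if
$\ft\subseteq\cW$, then $\cC_{k,d}\cap\ft$ has dimension at most $k$, and its
irreducible components of dimension $k$ are rational subspaces.
\end{lemma}

\begin{proof}
On the trajectory through $\one$, the monomial $x^m$ equals
$e^{\pair m\lambda t}$. Exponentials with distinct exponents are linearly
independent, so the ideal of $Z(\lambda)$ is generated by the binomials $x^m-1$
with $\pair m\lambda=0$. This proves the first claim. It follows that
$\cC_{k,d}\cap\ft$ lies in the union of the countably many rational subspaces
of dimension $k$. An irreducible complex variety is not a countable union of
proper closed subsets, so each irreducible component lies in one of these
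subspaces.
\end{proof}

For fields with one nonconstant term, we use the multiplicative case of the
Kolchin--Ostrowski theorem \cite{Kol68}. Let $F\subseteq E$ be differential
fields of characteristic zero with the same constants, and let
$y_1,\dots,y_r\in E^*$ satisfy $y_i'/y_i\in F$. The theorem says that if
$y_1,\dots,y_r$ are algebraically dependent over $F$, then $y^m\in F$ for some
nonzero $m\in\ZZ^r$.

\begin{lemma}\label{lem:oneterm}
Let $X=\lambda+x^av$, and put $\alpha=\pair a\lambda$ and $\beta=\pair av$.
Suppose that $\alpha+\beta\neq0$. Then there is a rational subspace $\fh$ with
\[
\dim\fh\leq\dim Z(X),\qquad\lambda\in\fh,\qquad v\in\fh+\beta\,\QQ^n.
\]
\end{lemma}

\begin{proof}
We view the coordinates $x_1,\dots,x_n$ of the trajectory through $\one$ as
elements of the field of meromorphic germs at $t=0$, whose constants are $\CC$.
With $u=x^a$, we have
\[
x_i'/x_i=\lambda_i+v_iu,\qquad u'=u(\alpha+\beta u).
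\]
Thus $F=\CC(u)$ is a differential subfield of $\CC(x)$. Since
$u'(0)=\alpha+\beta\neq0$, the germ $u$ is transcendental over $\CC$. Consider
the group
\[
M=\{m\in\ZZ^n:x^m\in F\}.
\]
Choose $n-\rk M$ integer vectors that are linearly independent modulo
$M\otimes\QQ$. By the Kolchin--Ostrowski theorem, the corresponding monomials
are algebraically independent over $F$. Hence
\begin{equation}\label{eq:rank}
\dim Z(X)=\trdeg_\CC\CC(x)\geq1+n-\rk M.
\end{equation}

For $m\in M$, write $x^m=R_m(u)$ with a nonzero rational function $R_m$. Taking
logarithmic derivatives gives the identity of rational functions
\[
\pair m\lambda+\pair mv\,u=(\alpha+\beta u)\,\frac{uR_m'(u)}{R_m(u)}.
\]
The last fraction takes the value $\ord_0R_m$ at $u=0$ and the value
$\deg R_m=-\ord_\infty R_m$ at $u=\infty$. Setting $u=0$, and dividing by $u$
and letting $u\to\infty$, we obtain respectively
\begin{equation}\label{eq:orders}
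\pair m\lambda=\alpha\ord_0R_m,\qquad\pair mv=\beta\deg R_m.
\end{equation}
Both $m\mapsto\ord_0R_m$ and $m\mapsto\deg R_m$ are homomorphisms $M\to\ZZ$.
Let $M_0$ be the kernel of the first one, and let $\fh=M_0^\perp$. Then
$\rk M_0\geq\rk M-1$, so \eqref{eq:rank} gives $\dim\fh\leq\dim Z(X)$. Choose
$\rho\in\QQ^n$ with $\deg R_m=\pair m\rho$ for all $m\in M$. By
\eqref{eq:orders}, both $\lambda$ and $v-\beta\rho$ belong to $\fh$.
\end{proof}

\begin{example}
Keep only the term $x_2e_1$ of $V$ in Example \ref{ex:cycle2}, and take
$\lambda=(1,1,1)$. The trajectory through $\one$ is
$(\exp(t+e^t-1),\,e^t,\,e^t)$. Its closure is the surface $x_2=x_3$, whereas
$Z(\lambda)$ is a curve. Condition \eqref{eq:admissible} is necessary for
avoiding such a jump in dimension.
\end{example}

\section{An obstruction to invariant subvarieties}\label{sec:obstruction}

We now prove part (i) of Theorem A. Throughout this section, $\cF$ is a family
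with free growth rates, $\cV=\spn(\cF)$, and $N=\dim\cV$. Note that
$\ft\subseteq\cV$. We let $\cW$ be the space of all vector fields whose support
lies in the finite set $\bigcup_{X\in\cV}\supp(X)$, and we form the cones
$\cC_{k,d}\subseteq\cW$ of Lemma \ref{lem:closed}.

The main object is the incidence variety
\[
\cI=\cI_{k,d}=\{(X,p)\in\cV\times T:X^p\in\cC_{k,d}\}.
\]
We denote its fibers by $\cI(X)\subseteq T$ and $\cI(p)\subseteq\cV$. The map
$X\mapsto X^p$ is linear and fixes $\ft$ pointwise. Hence each $\cI(p)$ is a
closed cone, and
\begin{equation}\label{eq:slice}
\cI(p)\cap\ft=\cC_{k,d}\cap\ft\qquad\text{for all }p\in T.
\end{equation}
We also consider the set
\[
\cE_{k,d}=\{X\in\cV:\dim\cI(X)\geq k\},
\]
which is constructible and stable under multiplication by $\CC^*$.

We use two facts from dimension theory. First, if $Y$ is irreducible and closed
in $\cV$, and $L\subseteq\cV$ is a linear subspace, then each irreducible
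component of $Y\cap L$ has dimension at least $\dim Y+\dim L-N$. Secondly, for
any morphism of varieties $\pi$, the function
$y\mapsto\dim_y\pi^{-1}(\pi(y))$ is upper semicontinuous
\cite[Thm.~13.1.3]{EGA}.

\begin{proposition}\label{prop:torus}
Suppose that $\cE_{k,d}$ is Zariski dense in $\cV$. Then there exist a
$k$-dimensional rational subspace $\fh\subseteq\cC_{k,d}\cap\ft$ and a vector
$\delta\in\fh$, contained in no smaller rational subspace, such that
\[
\dim_\delta\cI(p)\geq N-n+k\qquad\text{for all }p\in T.
\]
\end{proposition}

\begin{proof}
Let $\fh_1,\dots,\fh_r$ be the $k$-dimensional irreducible components of
$\cC_{k,d}\cap\ft$, where a priori $r\geq0$. They are rational subspaces by
Lemma \ref{lem:constant}. Choose $\delta_i\in\fh_i$ outside all proper rational
subspaces of $\fh_i$, and let
\[
T_i=\{p\in T:\dim_{\delta_i}\cI(p)\geq N-n+k\}.
\]
By \eqref{eq:slice}, the map $p\mapsto(\delta_i,p)$ is a section of $\cI\to T$,
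so $T_i$ is closed by upper semicontinuity.

As $\cE_{k,d}$ is dense, $\cI$ has an irreducible component $\cI'$ of dimension
at least $N+k$. Let $U$ be its image in $T$, and let $\ell=\dim\overline U$.
For each $p\in U$, the fiber $\cI(p)$ has an irreducible component $Y$ with
$\dim Y\geq N+k-\ell$. A component of a closed cone is again a closed cone, so
$0\in Y\cap\ft$. Thus $Y\cap\ft$ is nonempty, and each of its components has
dimension at least $k+n-\ell$.

On the other hand, $Y\cap\ft\subseteq\cC_{k,d}\cap\ft$ has dimension at most
$k$. We conclude that $\ell=n$, and that $Y$ contains some $\fh_i$. In
particular $p\in T_i$. The closed sets $T_1,\dots,T_r$ therefore cover the dense
subset $U$ of $T$, and since $T$ is irreducible, one of them equals $T$.
\end{proof}

\begin{theorem}\label{thm:obstruction}
Let $\cF$ be a family with free growth rates, and let $0<k<n$. If no
$k$-dimensional rational subspace is admissible for $\cF$, then the very
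general member of $\cF$ has no irreducible invariant subvariety of dimension
$k$.
\end{theorem}

\begin{proof}
Suppose that $X\in\cV$ has an irreducible invariant subvariety $Y$ of dimension
$k$, and choose $d$ as in \eqref{eq:hilbert}. For $p\in Y$, we have
$Z(X,p)\subseteq Y$. Translations of $T$ preserve the functions $h_Y$, so
\eqref{eq:translate} gives $X^p\in\cC_{k,d}$. Hence $Y\subseteq\cI(X)$, and
$X\in\cE_{k,d}$.

If $\cE_{k,d}$ is not dense, its closure is a proper closed cone in $\cV$. Such
a cone does not contain $\cF$, because $\CC^*\cF$ is dense in $\cV$. It is
therefore enough to assume that some $\cE_{k,d}$ is dense, and to show that the
subspace $\fh$ from Proposition \ref{prop:torus} is admissible.

Let $x^av$ be a vertex term of some $V\in\cV$, and suppose that
$a\not\perp\fh$. We must show that $v\in\fh+\beta\,\QQ^n$, where
$\beta=\pair av$. Since $\ft\subseteq\cV$, we may assume that $V$ has no
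constant term. Intersecting $\cI(p)$ with the $(n+1)$-dimensional space
$\ft\oplus\CC V$, we get from Proposition \ref{prop:torus} that
\begin{equation}\label{eq:pencil}
\dim_{(\delta,0)}\{(\lambda,s)\in\ft\times\CC:\lambda+sV^p\in\cC_{k,d}\}
\geq k+1\qquad\text{for all }p\in T.
\end{equation}

We next degenerate $V$ to $x^av$. As $a$ is a vertex, there is $\omega\in\ZZ^n$
with $\pair\omega{b-a}>0$ for all $b\in\supp(V)\setminus\{a\}$. Writing
$V=\sum_bx^bv_b$, we define
\[
V_\tau=\sum_b\tau^{\pair\omega{b-a}}x^bv_b,\qquad
\Gamma=\{(\lambda,s,\tau)\in\ft\times\CC\times\CC:
\lambda+sV_\tau\in\cC_{k,d}\}.
\]
The field $V_\tau$ is polynomial in $\tau$, with $V_0=x^av$. The set $\Gamma$ is
closed and contains the line $\{(\delta,0)\}\times\CC$. For $\tau\neq0$, the
field $V_\tau$ is a nonzero scalar multiple of $V^p$ with
$p=(\tau^{\omega_1},\dots,\tau^{\omega_n})$. So \eqref{eq:pencil} shows that the
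fiber of $\Gamma$ over $\tau$ has dimension at least $k+1$ at $(\delta,0)$. By
upper semicontinuity, this also holds for $\tau=0$. We obtain an irreducible
closed set $S\subseteq\ft\times\CC$ with
\[
(\delta,0)\in S,\qquad\dim S\geq k+1,\qquad
\lambda+s\,x^av\in\cC_{k,d}\quad\text{for all }(\lambda,s)\in S.
\]

The coordinate $s$ does not vanish identically on $S$, since
$\dim(\cC_{k,d}\cap\ft)\leq k$. Moreover $\pair a\delta\neq0$, since
$\fh\cap a^\perp$ is a proper rational subspace of $\fh$. Hence
\[
S^\circ=\{(\lambda,s)\in S:s\neq0,\ \pair a\lambda+s\beta\neq0\}
\]
is a nonempty open subset of $S$. For each $(\lambda,s)\in S^\circ$, we apply
Lemma \ref{lem:oneterm} to $\lambda+x^a(sv)$ and divide by $s$. This gives a
rational subspace $\fh'$ with
\[
\dim\fh'\leq k,\qquad\lambda\in\fh',\qquad v\in\fh'+\beta\,\QQ^n.
\]
There are only countably many rational subspaces, and $S^\circ$ is irreducible,
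so one of these subspaces satisfies $S\subseteq\fh'\times\CC$. Then
$\delta\in\fh'$, and hence $\fh\subseteq\fh'$ by the choice of $\delta$.
Comparing dimensions gives $\fh=\fh'$, and thus $v\in\fh+\beta\,\QQ^n$.
\end{proof}

\begin{remark}\label{rem:explicit}
If $\cF$ is defined over a subfield $K\subseteq\CC$, then so are the sets
$\cE_{k,d}$. The conclusion therefore holds for every member whose parameters
are algebraically independent over $K$. Together with Example \ref{ex:cycle2},
this proves the claim in Example \ref{ex:cycle}. If $\cF$ is defined over
$\RR$, the conclusion holds for Lebesgue almost all real members.
\end{remark}

\section{Systems with prescribed supports}\label{sec:supports}

In this section, we deduce parts (ii)--(iv) of Theorem A.

\subsection{Equal supports}

\begin{theorem}\label{thm:equal}
Let $A\subseteq\ZZ^n$ be finite with $\#A\geq2$, and let $X$ be a very general
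vector field with support $A$. If $A$ is not contained in an affine hyperplane,
then $X$ has a nonresonant zero and no nontrivial invariant subvariety.
Otherwise, $X$ has a nontrivial invariant subvariety.
\end{theorem}

\begin{proof}
Suppose first that $A$ contains affinely independent points $a_0,\dots,a_n$.
The field $\sum_{j=1}^n(x^{a_j}-x^{a_0})v_j$ vanishes at $\one$, with Jacobian
$\sum_jv_j(a_j-a_0)^\top$. Every $n\times n$ matrix is of this form, so Lemma
\ref{lem:persist} gives a nonresonant zero. This argument is also valid for
$n=1$.

For the statements on invariant subvarieties, we may divide by a monomial and
assume that $0\in A$. The fields with support in $A$ then form a family with
free growth rates. Let $\fh\neq0$ be admissible. If $A$ spans $\QQ^n$, there is
$a\in A$ with $a\not\perp\fh$. For every nonzero $v\in a^\perp$, the field
$x^av$ belongs to the family and is its own vertex term, so
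\eqref{eq:admissible} gives $v\in\fh$. Thus $\fh$ strictly contains the
hyperplane $a^\perp$, and $\fh=\CC^n$. By Theorem \ref{thm:obstruction}, $X$ has
no nontrivial invariant subvariety.

Suppose instead that $A$ spans a subspace of dimension $r$ with $0<r<n$. After
a monomial change of coordinates, $A\subseteq\ZZ^r\times\{0\}$. The first $r$
equations form a very general system on $(\CC^*)^r$, which has a zero $q$ by the
first paragraph. The coset $\{q\}\times(\CC^*)^{n-r}$ is invariant.
\end{proof}

The absence of invariant subvarieties does not require all coefficients to be
generic. An explicit condition at the vertices is enough, and the remaining
nonconstant terms can be arbitrary.

\begin{proposition}\label{prop:fixed}
Let $V$ be a vector field whose support spans $\QQ^n$. Suppose that for each
vertex term $x^av$ of $V$, the entries of $v$ are linearly independent over
$\QQ$. Then $V+\lambda$ has no nontrivial invariant subvariety for very general
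$\lambda\in\CC^n$.
\end{proposition}

\begin{proof}
Suppose that $\fh\neq0,\CC^n$ is admissible for $V+\ft$. The exponents of the
vertex terms span $\QQ^n$, so some vertex term $x^av$ has $a\not\perp\fh$.
Choose a nonzero $m\in\ZZ^n$ with $m\perp\fh$. By \eqref{eq:admissible}, we have
$\pair mv=q\pair av$ for some $q\in\QQ$. The assumption on $v$ gives $m=qa$.
Then $q\neq0$ and $a\perp\fh$, a contradiction. Now apply Theorem
\ref{thm:obstruction}.
\end{proof}

\subsection{Interaction graphs}

The \term{interaction graph} of \eqref{eq:system} is the digraph on $[n]$ with
an edge $j\to i$ whenever $j\neq i$ and some $a\in A_i$ has $a_j\neq0$.

\begin{theorem}\label{thm:graph}
Suppose that $0,e_i\in A_i$ for all $i$, and that $e_j\in A_i$ for every edge
$j\to i$ of the interaction graph. If this graph is strongly connected, then
the very general system \eqref{eq:system} has a nonresonant zero and no
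nontrivial invariant subvariety. Otherwise, it has a nontrivial invariant
subvariety.
\end{theorem}

\begin{proof}
The member $f_i=\mu_i(x_i-1)$, with $\mu_1,\dots,\mu_n$ linearly independent
over $\QQ$, has a nonresonant zero at $\one$. So the very general member has a
nonresonant zero by Lemma \ref{lem:persist}, regardless of the graph. The family
has free growth rates and contains $x_je_i$ for each edge $j\to i$. If the graph
is strongly connected, we conclude by Lemma \ref{lem:graph} and Theorem
\ref{thm:obstruction}.

Otherwise, there is a nonempty proper subset $J\subseteq[n]$ that no edge enters
from outside. The equations indexed by $J$ involve only the variables $x_J$,
and by the first step, they have a zero $q\in(\CC^*)^J$. The coset
$\{x\in T:x_J=q\}$ is invariant.
\end{proof}

\begin{remark}\label{rem:limits}
Theorem \ref{thm:obstruction} applies to \eqref{eq:system} whenever
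$A_1\cap\dots\cap A_n\neq\varnothing$, after division by a monomial. Free growth
rates cannot be omitted from its hypotheses: the terms of $c_1x_2e_1+c_2x_1e_2$
form a strongly connected graph as in Lemma \ref{lem:graph}, but
$c_2x_1-c_1x_2$ is a first integral. Also, the criterion is only sufficient.
For $\cF=\ft$, every rational subspace is admissible, although all trajectories
of a very general constant field are Zariski dense.
\end{remark}

\subsection{Strong minimality}

A vector field on $T$ or $\CC^n$ is \term{strongly minimal} if
\begin{equation}\label{eq:minimal}
\trdeg_LL(y)\in\{0,n\}
\end{equation}
for every differential field extension $L$ of $\CC$ and every solution $y$ in
an extension of $L$. Here $\CC$ carries the zero derivation, and solutions on
$T$ have nonzero coordinates. Since $n\geq2$, a strongly minimal vector field is
\emph{geometrically trivial}: any finite set of nonconstant solutions that are
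pairwise algebraically independent over $\CC$ is algebraically independent.
This is a consequence of the trichotomy theorem of Hrushovski and Sokolovi\'c;
see \cite[Prop.~5.8]{CFN20}.

We use the following theorem of Jaoui \cite[Thm.~C]{Jao23}. Consider a vector
field on a smooth irreducible variety of dimension $n\geq2$, whose zero set has
codimension at least two. If it has a nonresonant zero that lies on no
nontrivial invariant subvariety, then its generic type is minimal, which means
that \eqref{eq:minimal} holds for all $L$ and all solutions $y$ with
$\trdeg_\CC\CC(y)=n$.

\begin{lemma}\label{lem:minimal}
A vector field on $T$ or $\CC^n$ with a nonresonant zero and no nontrivial
invariant subvariety is strongly minimal. A vector field with a nontrivial
invariant subvariety is not strongly minimal.
\end{lemma}

\begin{proof}
In the first case, the zero set is finite, since its irreducible components are
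proper invariant subvarieties. The ideal of algebraic relations over $\CC$ of a
solution $y$ is prime and preserved by the vector field. So either $y$ is a
complex point, or $\trdeg_\CC\CC(y)=n$ and Jaoui's theorem gives
\eqref{eq:minimal}. In the second case, the generic point of a nontrivial
invariant subvariety is a solution that violates \eqref{eq:minimal} for $L=\CC$.
\end{proof}

\begin{theorem}\label{thm:minimal}
The very general system of Theorem \ref{thm:equal} is strongly minimal if and
only if $A$ is not contained in an affine hyperplane. The very general system
of Theorem \ref{thm:graph} is strongly minimal if and only if its interaction
graph is strongly connected.
\end{theorem}

\begin{proof}
Combine the two theorems with Lemma \ref{lem:minimal}.
\end{proof}

\section{Applications to ecological, chemical and dense systems}
\label{sec:applications}

We end with three settings in which only some of the coefficients vary
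independently.

\subsection{Lotka--Volterra systems}\label{subsec:LV}

For a matrix $B=(b_{ij})\in\CC^{n\times n}$, consider
\begin{equation}\label{eq:LV}
\dot x_i=x_i\Big(\lambda_i+\sum_{j=1}^nb_{ij}x_j\Big),\qquad i\in[n].
\end{equation}
Theorem \ref{thm:minimal} decides strong minimality for very general $\lambda$
and $B$ with any prescribed off-diagonal zeros. Invariant subvarieties can also
be excluded for many fixed matrices.

\begin{proposition}\label{prop:LV}
Suppose that the interaction graph of \eqref{eq:LV} is strongly connected, and
that one of the following holds:
\begin{enumerate}
\item[(i)] In each column of $B$, the nonzero entries are linearly independent
over $\QQ$.
\item[(ii)] The matrix $B$ is invertible and has zero diagonal.
\end{enumerate}
Then, for very general $\lambda$, the system has no nontrivial invariant
subvariety in $T$.
\end{proposition}

\begin{proof}
The columns $B_j$ of $B$ are nonzero, and each $x_jB_j$ is a vertex term. Let
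$\fh\neq0$ be admissible, and let $J=\{j:e_j\not\perp\fh\}\neq\varnothing$. For
$j\in J$, condition \eqref{eq:admissible} reads $B_j\in\fh+b_{jj}\QQ^n$.

In case (i), let $j\in J$ and let $m\perp\fh$ be an integer vector. Then
$\sum_im_ib_{ij}\in b_{jj}\QQ$, so $m_i=0$ for every edge $j\to i$. As $\fh$ is
rational, this means that $e_i\in\fh$, and we get $\fh=\CC^n$ as in Lemma
\ref{lem:graph}.

In case (ii), we have $B_j\in\fh$ for $j\in J$, so $i\in J$ for every edge
$j\to i$. Hence $J=[n]$, and $\fh$ contains all columns of $B$. Again
$\fh=\CC^n$, and Theorem \ref{thm:obstruction} applies.
\end{proof}

Case (ii) includes Volterra's conservative systems with an invertible
skew-symmetric matrix and a connected graph. Some hypothesis beyond strong
connectivity is needed, as the next example shows.

\begin{example}
Let $b_{ij}=-1$ for all $i,j$, and let all $\lambda_i$ be nonzero. The
polynomial $P=1-\sum_ix_i/\lambda_i$ satisfies $\dot P=-(\sum_ix_i)P$, so it
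defines an invariant hypersurface. Accordingly, $B_j\in b_{jj}\QQ^n$ for all
$j$, and every rational subspace is admissible.
\end{example}

\subsection{Reaction networks}\label{subsec:networks}

Under mass-action kinetics, a reaction $y\to y'$ with
$y,y'\in\ZZ^n_{\geq0}$ and rate constant $\kappa$ contributes
$\kappa x^y(y'-y)$ to $\dot x$. Nonlinear conservation laws of such systems have
been studied through Darboux's theory in \cite{MFVW17}. We say that a network
has \term{outflows} if it contains the reaction $e_i\to0$ for every $i$. Its
\term{co-reactant graph} has an edge $j\to i$ if $i\neq j$ and there is a
reaction $e_i+e_j\to y'$ with $y'_i\neq1$.

\begin{proposition}
Consider a network with outflows and a strongly connected co-reactant graph.
For almost all positive rate constants, every nonconstant trajectory in
$\RR^n_{>0}$ is Zariski dense. In particular, there is no nonconstant rational
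conservation law, and no positive periodic orbit lies on an algebraic
hypersurface.
\end{proposition}

\begin{proof}
The vector fields of the individual reactions span a family with free growth
rates, onto which the space of complex rate constants maps linearly. A reaction
$e_i+e_j\to y'$ with net change $\nu=y'-e_i-e_j$ gives the field
$\sum_\ell\nu_\ell\,x^{e_i+e_j-e_\ell}e_\ell$. Its exponents are nonzero and
affinely independent, so all its nonzero terms are vertex terms. The term with
$\ell=i$ is $\nu_ix_je_i$. The result follows from Lemma \ref{lem:graph},
Theorem \ref{thm:obstruction} and Remark \ref{rem:explicit}.
\end{proof}

\subsection{Dense vector fields}\label{subsec:dense}

We finally compare our results with the dense theory. We write
$\partial_i=\partial/\partial x_i$, read indices modulo $n$, and let
$\mathcal P$ be the $(2n+1)$-dimensional space spanned by
\[
\partial_1,\dots,\partial_n,\qquad x_1\partial_1,\dots,x_n\partial_n,\qquad
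Q=\sum_{i=1}^nx_ix_{i+1}\partial_i.
\]

\begin{theorem}\label{thm:dense}
Let $\cF$ be a finite-dimensional affine space of polynomial vector fields on
$\CC^n$ with $\cF+\mathcal P=\cF$. The very general member of $\cF$ has no
nontrivial invariant subvariety in $\CC^n$ and is strongly minimal. In
particular, for arbitrary polynomials $W_1,\dots,W_n$, this holds for
\[
\dot x_i=W_i(x)+b_i+\lambda_ix_i+s\,x_ix_{i+1},\qquad i\in[n],
\]
with very general $(b,\lambda,s)\in\CC^{2n+1}$.
\end{theorem}

\begin{proof}
For $r\in\{0,\dots,n\}$, use the coordinates $y_i=x_i-r$, and let $T_r$ be the
torus on which all $y_i$ are nonzero. These $n+1$ tori cover $\CC^n$. Since
$y_i\partial_i\in\mathcal P$, the restriction of $\cF$ to $T_r$ has free growth
rates. Its span contains
\[
Q-\sum_i(ry_i+r^2)\partial_i=\sum_i(y_iy_{i+1}+ry_{i+1})\partial_i,
\]
which is $\sum_i(y_{i+1}+r\,y_{i+1}y_i^{-1})e_i$ in the notation of Section
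\ref{sec:fields}. The exponents with the largest coordinate sum are
$e_1,\dots,e_n$, so each $y_{i+1}e_i$ is a vertex term. By Lemma
\ref{lem:graph} and Theorem \ref{thm:obstruction}, the very general member of
$\cF$ has no nontrivial invariant subvariety in any $T_r$, and hence none in
$\CC^n$.

Choose a member $X_0$ that vanishes at the origin, with Jacobian $J_0$. Then
$X_0+\sum_i\lambda_ix_i\partial_i$ has Jacobian $J_0+\diag(\lambda)$ at this
zero. The $n$ non-leading coefficients of its characteristic polynomial are
algebraically independent polynomials in $\lambda$, since their top-degree
parts are, up to sign, the elementary symmetric polynomials. So the origin is
nonresonant for very general $\lambda$, and we conclude by Lemmas
\ref{lem:persist} and \ref{lem:minimal}.
\end{proof}

\begin{remark}
When $\cF$ is the space of all fields of degree at most $d$, for some $d\geq2$,
Theorem \ref{thm:dense} gives the affine form of Jouanolou's theorem
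\cite{Cou07} and the strong minimality statement of \cite[Thm.~A]{Jao23}. The
foliations of degree $d\geq2$ of $\mathbb P^n$ are given on each standard chart
by a space of polynomial vector fields that contains $\mathcal P$. We thus also
recover that a very general such foliation has no nontrivial invariant
subvariety \cite{Jou79,LS96}. In those results all coefficients are generic,
whereas Theorem \ref{thm:dense} allows the terms of degree greater than two to
be fixed arbitrarily.
\end{remark}

\begin{thebibliography}{MFVW17}
\footnotesize

\bibitem[CFN20]{CFN20} G.~Casale, J.~Freitag, and J.~Nagloo.
Ax--Lindemann--Weierstrass with derivatives and the genus 0 Fuchsian groups.
\emph{Ann. of Math.} 192 (2020), 721--765.

\bibitem[Cou07]{Cou07} S.~C. Coutinho. Nonholonomic simple $\mathcal D$-modules
from simple derivations. \emph{Glasg. Math. J.} 49 (2007), 11--21.

\bibitem[CP06]{CP06} S.~C. Coutinho and J.~V. Pereira. On the density of
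algebraic foliations without algebraic invariant sets. \emph{J. Reine Angew.
Math.} 594 (2006), 117--135.

\bibitem[DEJ25]{DEJ25} Y.~Duan, C.~Eagles, and L.~Jimenez. Algebraic
independence of solutions to multiple Lotka--Volterra systems.
arXiv:2507.17090.

\bibitem[DN25]{DN25} Y.~Duan and J.~Nagloo. Algebraic independence of the
solutions of the classical Lotka--Volterra system. arXiv:2502.17194.

\bibitem[Gro66]{EGA} A.~Grothendieck. \'El\'ements de g\'eom\'etrie
alg\'ebrique IV, troisi\`eme partie. \emph{Publ. Math. IH\'ES} 28 (1966).

\bibitem[HS98]{HS98} J.~Hofbauer and K.~Sigmund. \emph{Evolutionary Games and
Population Dynamics}. Cambridge University Press, 1998.

\bibitem[Jao23]{Jao23} R.~Jaoui. On the density of strongly minimal algebraic
vector fields. arXiv:2301.06362.

\bibitem[Jou79]{Jou79} J.-P. Jouanolou. \emph{\'Equations de Pfaff
alg\'ebriques}. Lecture Notes in Math. 708, Springer, 1979.

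\bibitem[Kol68]{Kol68} E.~R. Kolchin. Algebraic groups and algebraic
dependence. \emph{Amer. J. Math.} 90 (1968), 1151--1164.

\bibitem[LS96]{LS96} A.~Lins Neto and M.~G. Soares. Algebraic solutions of
one-dimensional foliations. \emph{J. Differential Geom.} 43 (1996), 652--673.

\bibitem[MFVW17]{MFVW17} A.~Mahdi, A.~Ferragut, C.~Valls, and C.~Wiuf.
Conservation laws in biochemical reaction networks. \emph{SIAM J. Appl. Dyn.
Syst.} 16 (2017), 2213--2252.

\bibitem[Mol19]{Mol19} B.~Molina-Samper. Global invariant branches of
non-degenerate foliations on projective toric surfaces. arXiv:1902.04875.

\bibitem[MO01]{MO01} J.~Moulin Ollagnier. Liouvillian integration of the
Lotka--Volterra system. \emph{Qual. Theory Dyn. Syst.} 2 (2001), 307--358.

\bibitem[MNS95]{MNS95} J.~Moulin Ollagnier, A.~Nowicki, and J.-M. Strelcyn. On
the non-existence of constants of derivations: the proof of a theorem of
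Jouanolou and its development. \emph{Bull. Sci. Math.} 119 (1995), 195--233.

\bibitem[Per01]{Per01} J.~V. Pereira. Vector fields, invariant varieties and
linear systems. \emph{Ann. Inst. Fourier} 51 (2001), 1385--1405.

\bibitem[Soa93]{Soa93} M.~G. Soares. On algebraic sets invariant by
one-dimensional foliations on $\mathbf CP(3)$. \emph{Ann. Inst. Fourier} 43
(1993), 143--162.

\end{thebibliography}

\end{document}
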